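# Haar shifts over arbitrary measures: a complete characterization on Hardy and BMO spaces, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde-Alonso and Wagner proved that an $L^2$-bounded Haar shift is bounded on $H^1(\mu)$ and $\mathrm{BMO}(\mu)$ when $\mu$ is balanced. We remove both hypotheses. For every locally finite measure on $\mathbb R^n$ and every individual shift, an explicit condition on the coefficients is necessary and sufficient for boundedness on $H^1$, on $L^p$, on BMO, and on a Hardy scale with $p<1$. For $L^2$-bounded shifts we find the sharp growth in the complexity, and we determine the best constant in their theorem up to dimensional factors. We also answer their three questions on Lipschitz spaces.

## 1. Setting and previous results

Let $\mu$ be a locally finite Borel measure on $\mathbb R^n$. Scalars are real. Let $\mathcal D$ consist of the cubes of positive measure in a dyadic system. Write $\mathcal D_k$ for its $k$-th generation, $\mathcal D_j(Q)$ for the $j$-th generation below $Q$, and $\widehat Q$ for the parent of $Q$.

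Let $W_Q$ be the space of mean-zero functions supported on $Q$ and constant on its children. Put $W_Q^r=\bigoplus_{R\in\mathcal D_r(Q)}W_R$, with orthogonal projection $\Delta_Q^r$. A *Haar shift of complexity $(r,s)$* is
$$T=\sum_Q T_Q\Delta^r_Q,\qquad T_Q:W_Q^r\to W_Q^s\ \text{ linear}.$$
This is the class in [CW], written without choosing a Haar basis. We assume no bound on the blocks $T_Q$. The adjoint $T^*$ has blocks $T_Q^*$ and complexity $(s,r)$.

Shifts act on formal series $f=\sum_Q f_Q$ with $f_Q\in W_Q$. Let $d_R=d_R(f)$ be the value of $f_{\widehat R}$ on $R$. For a function, $d_R=\langle f\rangle_R-\langle f\rangle_{\widehat R}$. Set
$$\|f\|_{H^p}=\Big\|\Big(\sum_R d_R^2\,1_R\Big)^{1/2}\Big\|_{p},\qquad \|f\|_{\rm BMO}^2=\sup_{I\in\mathcal D}\frac1{\mu(I)}\sum_{R\subseteq I}d_R^2\,\mu(R).$$
By the John–Nirenberg inequality, this BMO norm is equivalent to the one in [CW]. For $1<p<\infty$, Burkholder's inequality makes the norms of $T$ on $H^p$ and on $L^p(\mu)$ comparable; see [Tr].

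We write $\|T\|_X$ for the operator norm on $X$. Implied constants depend only on $n$ and $p$ (or $\alpha$), never on $\mu,T,r,s$.

**Previous results.** A measure is *balanced* if $\|h\|_1\|h'\|_\infty$ is uniformly bounded for normalized Haar functions $h,h'$ of a parent and a child, in either order. On the line this says that $m(I)=\min(\mu(I_-),\mu(I_+))$ is comparable to $m(\widehat I)$.

- Conde-Alonso and Wagner [CW] proved that, for balanced $\mu$, every $L^2$-bounded shift is bounded on $H^1$ and BMO (their Theorem A), and on the Lipschitz spaces $\Lambda_q(\alpha)$ for $1<q<\infty$. Balance is necessary for *all* such shifts to be bounded. Constants are not tracked.
- López-Sánchez, Martell and Parcet [LMP] gave a sufficient condition for weak type $(1,1)$ when the coefficients are bounded. It is necessary when their moduli are also bounded below.
- For blocks with kernels bounded by $1/\mu(Q)$, the known weak type bound is linear in the complexity. See [Hy, Proposition 5.1], and the sparse bounds in [BBDPW] for general measures.
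- Vuorinen [V] characterized well localized operators for $1<p<\infty$ by square function testing.
- Recent work treats weighted bounds for balanced measures [GL], and Hardy spaces with $p\le1$ for regular filtrations [CLR].
- For Lebesgue measure, bounded rearrangements of the Haar system were studied in [Mü, GMP]. The quantity (2.1) below is modelled on the maximal functions used in that theory.

I know of no earlier necessary and sufficient condition for an individual shift on $H^1(\mu)$ or $\mathrm{BMO}(\mu)$ with general $\mu$.

## 2. New results

In each cube choose one child of largest measure and call it *heavy*. The other children are *light*. Let $\mathcal L$ be the family of light cubes, and let $R^\circ$ be the heavy sibling of $R\in\mathcal L$. Define
$$e_R=\mu(R)^{-1/2}\Big(1_R-\frac{\mu(R)}{\mu(R^\circ)}1_{R^\circ}\Big),\qquad \tilde e_R=\mu(R)^{-1/2}\Big(1_R-\frac{\mu(R)}{\mu(\widehat R)}1_{\widehat R}\Big).$$
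As $R$ ranges over the light children of $Q$, these are biorthogonal bases of $W_Q$. The matrix $a(T)$ has entries $a_{SR}=\langle Te_R,\tilde e_S\rangle$ for $S,R\in\mathcal L$, and $0$ otherwise.

For any matrix $A=(a_{SR})$ indexed by $\mathcal D$, put
$$[A]_\gamma=\sup_{I\in\mathcal D}\Big(\frac1{\mu(I)}\int F_I^\gamma\,d\mu\Big)^{1/\gamma},\qquad F_I=\sup_{S\subseteq I,\ R\in\mathcal D}|a_{SR}|\,1_R. \tag{2.1}$$

Let $\mathcal H^p=H^p$ for $1\le p<\infty$, and let $\mathcal H^\infty=\mathrm{BMO}$. For $0<p<1$ define
$$\|f\|_{\mathcal H^p}=\Big\|\Big(\sum_{R\in\mathcal L}(d_R-d_{R^\circ})^2\,1_R\Big)^{1/2}\Big\|_p .$$
For $1\le p<\infty$ this expression is equivalent to the $H^p$ norm (Lemma 10). Theorem 4(c) and Proposition 5 explain why we use it for $p<1$.

Throughout, $p\neq2$ unless stated otherwise, and
$$\frac1\gamma=\Big|\frac1p-\frac12\Big|,\qquad C_p=\max(p/2,\,2/p)^{1/2}\ \ (p<\infty),\qquad C_\infty=1 .$$

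**Theorem 1 (characterization).** *Let $\mu$ and $T$ be arbitrary and $0<p\le\infty$. Put $A=a(T)$ if $p>2$ and $A=a(T^*)$ if $p<2$. Then*
$$[A]_\gamma\lesssim\|T\|_{\mathcal H^p}\lesssim N\,[A]_\gamma .$$
*Here $N\le 2^{n(r+s+2)/2}$ is the geometric mean of the largest number of nonzero entries in a row of $A$ and the largest number in a column.*

On the line, let $I^\flat$ be the light half of $I$. Both $e_{I^\flat}$ and $\tilde e_{I^\flat}$ equal $h_I$ times a factor of modulus between $2^{-1/2}$ and $2^{1/2}$. So $T$ is bounded on $H^1(\mu)$ if and only if
$$\sup_{K\in\mathcal D}\frac1{\mu(K)}\int\sup_{I,J:\ I^\flat\subseteq K}|\langle Th_I,h_J\rangle|^2\,1_{J^\flat}\,d\mu<\infty .$$
For BMO, replace $T$ by $T^*$. The shifts to which [CW] reduce have one term per block, so $N=1$. For them Theorem 1 gives the norm with constants independent of the complexity.

For $L^2$-bounded shifts the condition simplifies. Put $B_p=\sup_Q\|T_Q\|_{L^p\to L^p}$, so that $B_2=\|T\|_{L^2}$. Put also $B_*=\sup_Q\mu(Q)^{1/2}\|T_Q\|_{L^1\to L^2}$.

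**Theorem 2 (sharp growth in the complexity).** *Let $\mu$ be arbitrary.*

*(a) We have*
$$B_p\le\|T\|_{\mathcal H^p}\le C_p\begin{cases}B_2+2(r+1)^{1/\gamma}B_p,&1\le p<2,\\ B_2+2(s+1)^{1/\gamma}B_p,&2<p\le\infty.\end{cases}$$

*(b) With an absolute constant $C$,*
$$\|T\|_{L^1\to L^{1,\infty}}\le C\min\big\{B_2+(r+1)B_1,\ \sqrt{r+1}\,B_*\big\}.$$

*(c) If $B_2<\infty$, then boundedness on $H^1$, weak type $(1,1)$, and $B_1<\infty$ are equivalent.*

*(d) All powers of $r+1$ and $s+1$ above are optimal, already for Lebesgue measure on $\mathbb R$.*

Kernels bounded by $1/\mu(Q)$ give $B_*\le1$. For these cancellative shifts, (b) lowers the linear bound to $\sqrt{r+1}$. The first bound in (b) is a basis-free variant of the one in [LMP].

Next put $\mathcal L_j(Q)=\mathcal L\cap\mathcal D_j(Q)$ and
$$\kappa_{r,s}=\sup_Q\frac{\sum_{R\in\mathcal L_{r+1}(Q)}\mu(R)}{\min_{S\in\mathcal L_{s+1}(Q)}\mu(S)} .$$

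**Theorem 3 (the best constant).** *Suppose, as in [CW], that every dyadic cube has positive measure. Let $0<p\le\infty$, and let $\Gamma$ be the supremum of $\|T\|_{\mathcal H^p}$ over shifts of complexity $(r,s)$ with $\|T\|_{L^2}\le1$. Then*
$$1+\Gamma\approx1+\kappa_{r,s}^{1/\gamma}\quad(p>2),\qquad 1+\Gamma\approx1+\kappa_{s,r}^{1/\gamma}\quad(p<2).$$

To recover Theorem A of [CW], let $\mu$ be balanced. Chain the balance condition along the dyadic tree, using $1\le\|h\|_1\|h\|_\infty$ at each intermediate cube. This bounds $\|h\|_1\|h'\|_\infty$ for any two Haar functions in one block, so $B_1+B_\infty\le C(\mu,r,s)B_2$. Theorem 2(a) now gives Theorem A. Theorem 3 then shows that every $\kappa_{r,s}$ is finite, and so extends Theorem A to all $0<p<1$.

For $\alpha>0$ and $1\le q\le\infty$, let
$$\|f\|_{\Lambda_q(\alpha)}=\sup_I\mu(I)^{-\alpha-1/q}\big\|(f-\langle f\rangle_{\widehat I})1_I\big\|_q .$$

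**Theorem 4 (Lipschitz spaces).** *For arbitrary $\mu$ and $T$, and all $1\le q\le\infty$:*

*(a) $\|f\|_{\Lambda_q(\alpha)}\approx|f|_\alpha:=\sup_{R\in\mathcal L}|d_R|\,\mu(R)^{-\alpha}$.*

*(b) $\|T\|_{\Lambda_q(\alpha)}\approx\sup_S\sum_R|a_{SR}(T)|\,(\mu(R)/\mu(S))^{\alpha+1/2}$.*

*(c) $\Lambda_q(\alpha)$ is the dual of $\mathcal H^p$ with $p=1/(1+\alpha)$.*

This answers the three questions in [CW]: the spaces do not depend on $q$, their Lipschitz theorem holds for $q=1$, and $\mathcal H^p$ is a predual. For finite $q$, independence of $q$ is close to the John–Nirenberg theorem of Hong, Ma and Wang [HMW], and I do not claim priority for it.

**Proposition 5.** *Let $n=1$ and $0<p<1$, and let every dyadic interval have positive measure. All $L^2$-bounded shifts are bounded on the ordinary space $H^p$ if and only if $\mu$ is dyadically doubling. In that case $H^p=\mathcal H^p$.*

## 3. Sequence spaces

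The $\mathcal H^p$ norms are suprema over finite subsums, and a shift commutes with restriction to finitely many blocks. So it suffices to treat finite sums. In this section, sequences are indexed by $\mathcal D$ and finitely supported, and their products are taken termwise. Matrices have finitely many nonzero entries in each row and column.

For a sequence $c$, define its layers and square function by
$$c^{(k)}=\sum_{R\in\mathcal D_k}c_R\,\mu(R)^{-1/2}1_R,\qquad \sigma(c)=\Big(\sum_k|c^{(k)}|^2\Big)^{1/2}.$$
Put $\|c\|_{X_p}=\|\sigma(c)\|_p$ for $p<\infty$, and $\|c\|_{X_\infty}^2=\sup_I\mu(I)^{-1}\sum_{R\subseteq I}c_R^2$. Thus $X_2=\ell^2$.

For a nonnegative sequence $\eta$, put $M\eta=\sup_R\eta_R1_R$ and $\|\eta\|_Y=\|M\eta\|_\gamma$. The following factorization is of a classical type; compare Herz [He].

**Lemma 6.** *(a) If $p<2$, then $\|\eta z\|_{X_p}\le\|\eta\|_Y\|z\|_{\ell^2}$. Every $c$ factors as $c=\eta z$, with both factors supported on $\operatorname{supp}c$ and $\|\eta\|_Y\|z\|_{\ell^2}\le C_p\|c\|_{X_p}$.*

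*(b) If $p>2$, then $\|\eta c\|_{\ell^2}\le\|\eta\|_Y\|c\|_{X_p}$ and $\|c\|_{X_p}\le C_p\sup_{\|\eta\|_Y\le1}\|\eta c\|_{\ell^2}$.*

*Proof.* For finite $p$, the first inequality in each part follows from $\sigma(\eta z)\le M\eta\cdot\sigma(z)$ and Hölder's inequality.

(a) Let $\sigma_R^2=\sum_{Q\supseteq R}c_Q^2/\mu(Q)$. On $\operatorname{supp}c$ take $\eta_R=\sigma_R^{1-p/2}$ and $z_R=c_R/\eta_R$. Since $(1-p/2)\gamma=p$, we have $\|\eta\|_Y\le\|c\|_{X_p}^{1-p/2}$. Moreover,
$$\|z\|_{\ell^2}^2=\int\sum_{R\in\operatorname{supp}c}(\sigma_R^2-\sigma_{\widehat R}^2)\,\sigma_R^{p-2}1_R\,d\mu\le\int\!\!\int_0^{\sigma(c)^2}t^{p/2-1}\,dt\,d\mu=\frac2p\|c\|_{X_p}^p .$$

(b) Let $p<\infty$. The exponents $p/2$ and $\gamma/2$ are conjugate. Choose $g\ge0$ with $\|g\|_{\gamma/2}=1$ and $\int\sigma(c)^2g=\|c\|_{X_p}^2$. Take $\eta_R=\langle g\rangle_R^{1/2}$ on $\operatorname{supp}c$. Then $\|\eta c\|_{\ell^2}=\|c\|_{X_p}$, and Doob's inequality gives $\|\eta\|_Y^2\le p/2$.

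Let $p=\infty$, so $\gamma=2$. Grouping cubes under the maximal ones gives
$$\sum_{\eta_R^2>t}c_R^2\le\|c\|_{X_\infty}^2\,\mu\{(M\eta)^2>t\}.$$
Integrating in $t$ proves the first inequality. For the second, take $\eta_R=\mu(I)^{-1/2}$ for those $R\subseteq I$ that lie in $\operatorname{supp}c$. ∎

For a matrix $b$, set $\eta^b_R=\max_S|b_{SR}|\,\eta_S$.

**Lemma 7.** *Let $A$ and $b$ be matrices. Suppose that for every $\eta$ there is a matrix $\tilde A$, of norm at most $L$ on $\ell^2$, with $\eta_Sa_{SR}=\tilde a_{SR}\,\eta^b_R$ for all $S,R$. Then $\|A\|_{X_p}\le C_pL[b]_\gamma$ if $p>2$, and $\|A^t\|_{X_p}\le C_pL[b]_\gamma$ if $p<2$.*

*Proof.* Let $\mathcal I_t$ be the family of maximal cubes $S$ with $\eta_S^\gamma>t$. Let $F_I$ be as in (2.1) for the matrix $b$. For all $S$ and $R$,
$$|b_{SR}|^\gamma\eta_S^\gamma1_R=\int_0^{\eta_S^\gamma}|b_{SR}|^\gamma1_R\,dt\le\int_0^\infty\sum_{I\in\mathcal I_t}F_I^\gamma\,dt .$$
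Take the supremum over $S,R$ and integrate. Since $\sum_{I\in\mathcal I_t}\mu(I)=\mu\{(M\eta)^\gamma>t\}$, we obtain
$$\|\eta^b\|_Y\le[b]_\gamma\|\eta\|_Y .$$
The hypothesis gives the identities $\eta\,(Ac)=\tilde A(\eta^bc)$ and $A^t(\eta z)=\eta^b\,(\tilde A^tz)$. Apply Lemma 6(b) to the first and Lemma 6(a) to the second. ∎

**Proposition 8.** *Let $A$ be a matrix, with $N$ as in Theorem 1. Put $\mathsf n=\|A\|_{X_p}$ if $p>2$ and $\mathsf n=\|A^t\|_{X_p}$ if $p<2$. Then $[A]_\gamma\lesssim\mathsf n\le C_pN[A]_\gamma$.*

*Proof.* For the upper bound, use Lemma 7 with $b=A$ and $\tilde a_{SR}=\eta_Sa_{SR}/\eta_R^A$, where $0/0=0$. These entries have modulus at most $1$, so Schur's test allows $L=N$.

For the lower bound, fix $I$ and a finite family of cubes $R$. For each $R$ choose $S(R)\subseteq I$ with $w_R:=|a_{S(R)R}|>0$. Write
$$F=\max_Rw_R1_R=\sum_Rw_R1_{E_R}$$
with disjoint sets $E_R\subseteq R$, and discard those $R$ with $\mu(E_R)=0$. Put
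$$z_R=(w_R^\gamma\mu(E_R))^{1/2},\qquad Z=\sum_Rz_R^2=\int F^\gamma\,d\mu .$$
The function $F_I$ is an increasing limit of such $F$. So it suffices to prove
$$Z^{1/\gamma}\lesssim\mathsf n\,\mu(I)^{1/\gamma}. \tag{3.1}$$
Let $\varepsilon$ be a sequence of independent random signs.

*Case $p>2$.* Put $c_R=z_R/w_R$. For every $\eta$,
$$\|\eta c\|_{\ell^2}^2\le\int_{F>0}(M\eta)^2F^{\gamma-2}\,d\mu\le\|\eta\|_Y^2\,Z^{1-2/\gamma}.$$
Hence $\|c\|_{X_p}^2\le C_p^2Z^{1-2/\gamma}$ by Lemma 6(b). Use that lemma again, with $\eta=1$ on the relevant subcubes of $I$:
$$Z\le\sum_{S\subseteq I}\sum_Ra_{SR}^2c_R^2=\mathbb E\sum_{S\subseteq I}|(A(\varepsilon c))_S|^2\le\mu(I)^{2/\gamma}\,\mathsf n^2\,C_p^2Z^{1-2/\gamma}.$$
This is (3.1).

*Case $p<2$.* Put $c_S=(\sum_{R:\,S(R)=S}z_R^2)^{1/2}$. Hölder's inequality gives $\|c\|_{X_p}\le\mu(I)^{1/\gamma}Z^{1/2}$. Also
$$\mathbb E\,|(A^t(\varepsilon c))_R|^2=\sum_Sa_{SR}^2c_S^2\ge w_R^2z_R^2 .$$
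In a Hilbert space, the Kahane–Khintchine inequality states that $\mathbb E\|\sum\varepsilon_ix_i\|^p\gtrsim(\mathbb E\|\sum\varepsilon_ix_i\|^2)^{p/2}$. Applied at each point, it gives $\mathbb E\,\sigma(A^t(\varepsilon c))^p\gtrsim\sigma(wz)^p$. Therefore
$$\|wz\|_{X_p}\lesssim\mathsf n\,\mu(I)^{1/\gamma}Z^{1/2}.$$

Now factor $wz=\eta\zeta$ by Lemma 6(a). Since $M\eta\ge\eta_R$ on $E_R$,
$$\|\zeta\|_{\ell^2}^2=\sum_R\frac{w_R^{2+\gamma}\mu(E_R)}{\eta_R^2}\ge\int_{F>0}\frac{F^{2+\gamma}}{(M\eta)^2}\,d\mu .$$
Because $(1+\gamma/2)p=\gamma$, Hölder's inequality yields
$$Z^{1/p}=\|F^{1+\gamma/2}\|_p\le\|\eta\|_Y\|\zeta\|_{\ell^2}\le C_p\|wz\|_{X_p}.$$
The two estimates for $\|wz\|_{X_p}$ give (3.1). ∎

Let $V_Q^i$ be the space of functions supported on $Q$ and constant on each cube of $\mathcal D_i(Q)$. Given linear maps $U_Q:V_Q^i\to V_Q^j$, put $U_kv=\sum_{Q\in\mathcal D_k}U_Q(1_Qv)$. Define $U$ on sequences by $(Uc)^{(k+j)}=U_kc^{(k+i)}$. Let $\beta_p=\sup_Q\|U_Q\|_{L^p\to L^p}$. This number also bounds each $U_k$ on $L^p$.

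**Proposition 9.** *We have $\|U\|_{X_p}\le C_p(\beta_2+i^{1/\gamma}\beta_p)$ for $1\le p<2$, and $\|U\|_{X_p}\le C_p(\beta_2+j^{1/\gamma}\beta_p)$ for $2<p\le\infty$.*

*Proof.* The idea is a delayed form of the Davis decomposition. Given $\eta$, let
$$m_k=\sup\{\eta_R1_R:R\in\mathcal D_l,\ l\le k\}.$$
These functions increase from $0$ to $M\eta$, and multiplication by $m_k$ commutes with $U_k$. Since $\gamma\ge1$, telescoping gives, for each $l\ge0$,
$$\sum_k(m_{k+l}-m_k)^\gamma\le l\,(M\eta)^\gamma. \tag{3.2}$$

Let $p<2$. Factor $c$ by Lemma 6(a). Since $m_k\ge\eta_R$ on $R\in\mathcal D_k$, we may shrink $z$ so that $c^{(k)}=m_kz^{(k)}$. Then
$$U_kc^{(k+i)}=m_kU_kz^{(k+i)}+U_k\big((m_{k+i}-m_k)z^{(k+i)}\big).$$
By Hölder's inequality, the first terms contribute at most $\beta_2\|\eta\|_Y\|z\|_{\ell^2}$ to $\|Uc\|_{X_p}$. For the second terms use $\ell^p\subset\ell^2$, Hölder's inequality on $\mathbb R^n\times\mathbb Z$, and (3.2). They contribute at most
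$$\beta_p\Big(\sum_k\|(m_{k+i}-m_k)z^{(k+i)}\|_p^p\Big)^{1/p}\le\beta_p\,i^{1/\gamma}\|\eta\|_Y\|z\|_{\ell^2}.$$

Let $p>2$. For any $\eta$,
$$\|\eta\,Uc\|_{\ell^2}\le\Big(\sum_k\|U_k(m_kc^{(k+i)})\|_2^2\Big)^{1/2}+\Big(\sum_k\|(m_{k+j}-m_k)U_kc^{(k+i)}\|_2^2\Big)^{1/2}.$$
Put $\bar\eta_R=\max_{Q\supseteq R}\eta_Q$ on $\operatorname{supp}c$, so that $M\bar\eta\le M\eta$. The first term is at most $\beta_2\|\bar\eta c\|_{\ell^2}\le\beta_2\|\eta\|_Y\|c\|_{X_p}$. By Hölder's inequality and (3.2), the second is at most
$$j^{1/\gamma}\|\eta\|_Y\,\beta_p\Big(\sum_k\|c^{(k)}\|_p^p\Big)^{1/p}\le j^{1/\gamma}\beta_p\|\eta\|_Y\|c\|_{X_p}.$$
For $p=\infty$, the last step is $\sup_k\|c^{(k)}\|_\infty\le\|c\|_{X_\infty}$. Lemma 6(b) completes the proof. ∎

## 4. Proofs of Theorems 1 and 3

Let $(Jf)_R=\mu(R)^{1/2}d_R$ for $R\in\mathcal D$. Then $\|f\|_{\mathcal H^p}=\|Jf\|_{X_p}$ for $1\le p\le\infty$. Define two sequences supported on $\mathcal L$:
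$$(\Phi f)_R=\langle f,\tilde e_R\rangle=\mu(R)^{1/2}d_R,\qquad(\Psi f)_R=\langle f,e_R\rangle=\mu(R)^{1/2}(d_R-d_{R^\circ}).$$
Both maps are bijections onto the sequences supported on $\mathcal L$, and $f=\sum(\Phi f)_Re_R=\sum(\Psi f)_R\tilde e_R$. For $p<1$ we have $\|f\|_{\mathcal H^p}=\|\Psi f\|_{X_p}$ by definition.

The next lemma removes the heavy cubes. It is related to Kamont's comparison of general Haar systems in $L^p$ with subsequences of the classical system [K].

**Lemma 10.** *For $1\le p\le\infty$, including $p=2$, we have $\|f\|_{\mathcal H^p}\approx\|\Phi f\|_{X_p}\approx\|\Psi f\|_{X_p}$.*

*Proof.* Let $P$ be the heavy child of $Q$. The passages $Jf\to\Phi f$, $\Phi f\to Jf$, $Jf\to\Psi f$ and $\Psi f\to Jf$ are operators $U$ with $i=j=1$. Their blocks send $v\in V_Q^1$ to
$$v1_{Q\setminus P},\qquad v-\frac{\int v\,d\mu}{\mu(P)}1_P,\qquad v-\langle v\rangle_P1_Q,\qquad v-\langle v\rangle_Q1_Q,$$
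respectively. Since $\mu(Q)\le2^n\mu(P)$, each block has norm at most $1+2^n$ on every $L^q$, $1\le q\le\infty$. Apply Proposition 9, or orthogonality if $p=2$. ∎

**Proof of Theorem 1.** Biorthogonality gives
$$\Phi(Tf)=a(T)\,\Phi f,\qquad\Psi(Tf)=a(T^*)^t\,\Psi f .$$
Restricting a sequence to $\mathcal L$ does not increase its norm. By Lemma 10, or by definition when $p<1$,
$$\|T\|_{\mathcal H^p}\approx\|a(T)\|_{X_p}\ \ (p\ge2),\qquad\|T\|_{\mathcal H^p}\approx\|a(T^*)^t\|_{X_p}\ \ (p\le2). \tag{4.1}$$
Now apply Proposition 8. The matrix $a(T)$ is block diagonal, with blocks indexed by $\mathcal L_{s+1}(Q)\times\mathcal L_{r+1}(Q)$, and similarly for $a(T^*)$. This gives the bound on $N$. ∎

**Proof of Theorem 3.** The matrices $a(T)$ are exactly the block diagonal matrices $A$ just described. By (4.1), it suffices to estimate the suprema of $\|A\|_{X_p}$ for $p>2$, and of $\|A^t\|_{X_p}$ for $p<2$, over those $A$ with $\|A\|_{\ell^2}\le1$. We show that each supremum lies between $\kappa_{r,s}^{1/\gamma}$ and $C_p(1+2\kappa_{r,s})^{1/\gamma}$. For $p<2$ this is applied to $T^*$, which interchanges $r$ and $s$.

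*Upper bound.* Let $b$ equal $1$ on the blocks and $0$ elsewhere. For $R\in\mathcal L_{r+1}(Q)$, the number $\eta^b_R=\max_{S\in\mathcal L_{s+1}(Q)}\eta_S$ depends only on $Q$. So the matrix $\tilde A$ in Lemma 7 is obtained by multiplying the rows of $A$ by numbers in $[0,1]$. We may therefore take $L=1$.

It remains to estimate $[b]_\gamma$. The function $F_I$ is the indicator of the union of the families $\mathcal L_{r+1}(Q)$, taken over those $Q$ for which some $S\in\mathcal L_{s+1}(Q)$ lies in $I$. The cubes $Q\subseteq I$ together contribute measure at most $\mu(I)$.

Any other such $Q$ is the $(s+1-l)$-th ancestor of $I$ for some $0\le l\le s$. Then $\mathcal D_l(I)$ contains a light cube of measure at most $2^{-nl}\mu(I)$. Indeed, for $l=0$ the cube $I=S$ is light. For $l\ge1$ take a cube of least measure; if it is heavy, its siblings have the same measure. So this $Q$ contributes at most $\kappa_{r,s}2^{-nl}\mu(I)$. Summing over $l$ gives $[b]_\gamma^\gamma\le1+2\kappa_{r,s}$.

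*Lower bound.* Fix $Q$ and $S\in\mathcal L_{s+1}(Q)$. Put $t=\sum_{R\in\mathcal L_{r+1}(Q)}\mu(R)$, and let $v_R=(\mu(R)/t)^{1/2}$ on $\mathcal L_{r+1}(Q)$. Let $\delta_S$ be the unit vector at $S$. The matrix $Ac=\langle c,v\rangle\delta_S$ has norm $1$ on $\ell^2$, with $Av=\delta_S$ and $A^t\delta_S=v$. Finally,
$$\|v\|_{X_p}=t^{1/p-1/2},\qquad\|\delta_S\|_{X_p}=\mu(S)^{1/p-1/2}.$$
In both cases the norm is at least $(t/\mu(S))^{1/\gamma}$. ∎

## 5. Proof of Theorem 2

**(a)** For $v\in W_Q^r$ or $v\in W_Q^s$ we have $\|v\|_{\mathcal H^p}=\|v\|_p$, also when $p=\infty$. This gives the lower bound. For the upper bound, apply Proposition 9 to $U_Q=T_Q\Delta_Q^r$ with $i=r+1$ and $j=s+1$. Here $J(Tf)=U(Jf)$, $\beta_2\le B_2$ and $\beta_p\le2B_p$.

**(b)** Since $B_2\le B_*$, we may assume $0<B_2<\infty$. By approximation in $L^2$, we may assume that only finitely many blocks are nonzero. The maximal cubes carrying them are disjoint, so it suffices to treat one such cube $Q_0$. We may also assume that $f\ge0$ is supported on $Q_0$.

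Fix $\lambda>0$. Let $\mathcal S$ be the family of maximal cubes $L\subseteq Q_0$ with $\langle f\rangle_L>\lambda$. Their union $\Omega$ has measure at most $\|f\|_1/\lambda$. Let $\mathcal G$ be the family of subcubes of $Q_0$ contained in no $L\in\mathcal S$. We use Burkholder's estimate [Bu]:
$$\sum_{P\in\mathcal G,\ P\ne Q_0}d_P^2\,\mu(P)\le2\lambda\|f\|_1. \tag{5.1}$$
To verify it, let $\varphi(t)=t^2$ on $[0,\lambda]$ and $\varphi(t)=2\lambda t-\lambda^2$ for $t>\lambda$. The quantity
$$\varphi(\langle f\rangle_P)-\varphi(\langle f\rangle_{\widehat P})-\varphi'(\langle f\rangle_{\widehat P})\,d_P$$
is nonnegative by convexity, and it equals $d_P^2$ for the cubes in (5.1). Multiply by $\mu(P)$ and sum over all $P\subsetneq Q_0$. The linear terms cancel and the rest telescopes. Since $0\le\varphi(t)\le2\lambda t$, this proves (5.1).

For $Q\in\mathcal G$ write $\Delta_Q^rf=u_Q+v_Q$, where $u_Q=\sum_{P\in\mathcal G\cap\mathcal D_{r+1}(Q)}d_P1_P$. Let $\nu_Q$ be the sum of $\int_Lf\,d\mu$ over those $L\in\mathcal S$ that lie in $Q$, at most $r+1$ generations below it. The function $v_Q$ is supported on these cubes, and $\int_L|v_Q|\le2\int_Lf$ for each of them. (When $L\in\mathcal D_{r+1}(Q)$, use $0\le d_L\le\langle f\rangle_L$.) Thus
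$$\|v_Q\|_1\le2\nu_Q,\qquad\nu_Q\le\lambda\mu(Q),\qquad\sum_{Q\in\mathcal G}\nu_Q\le(r+1)\|f\|_1 .$$

Outside $\Omega$ we have $Tf=g+h$, where $g=\sum_{Q\in\mathcal G}T_Q\Delta_Q^ru_Q$ and $h=\sum_{Q\in\mathcal G}T_Q\Delta_Q^rv_Q$. The spaces $W_Q^s$ are mutually orthogonal. Hence
$$\|g\|_2^2\le2B_2^2\lambda\|f\|_1,\qquad\|h\|_1\le4(r+1)B_1\|f\|_1,$$
$$\|h\|_2^2\le16B_*^2\sum_{Q\in\mathcal G}\frac{\nu_Q^2}{\mu(Q)}\le16(r+1)B_*^2\lambda\|f\|_1 .$$
Estimate $\mu\{|Tf|>t\}$ by Chebyshev's inequality. The choice $\lambda=t/B_2$ gives the first bound, and $\lambda=t/(B_*\sqrt{r+1})$ gives the second.

**(c)** By (a) and (b), it remains to show that weak type implies $B_1<\infty$. For $v\in W_Q^r$, the function $Tv$ takes at most $2^{n(s+1)}$ nonzero values. So $\|Tv\|_1\le2^{n(s+1)}\|Tv\|_{1,\infty}$.

**(d)** Take Lebesgue measure, and let $\rho_k=\sum_{I\in\mathcal D_k([0,1))}(1_{I_-}-1_{I_+})$ be the Rademacher functions. Fix $r=s\ge1$. For $1\le j\le r$ put
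$$Q_j=[0,2^j),\qquad u_j=\rho_{r-j},\qquad u_j'=u_j(\cdot-2^{j-1}).$$
Both functions lie in $W^r_{Q_j}$, and the $u_j'$ have disjoint supports. Let $T_{Q_j}v=\langle v,u_j\rangle u_j'$, with all other blocks zero. Then $B_q=1$ for all $1\le q\le\infty$.

The shift $T$ sends $\sum u_j$ to $\sum u_j'$, and $T^*$ does the reverse. These two sums have $\mathcal H^p$ norms $r^{1/2}$ and $r^{1/p}$, respectively. So (a) is sharp. For $f=2^r1_{[0,2^{-r})}$ we have $\|f\|_1=1$ and $|Tf|=1$ on a set of measure $r$. So the first bound in (b) is sharp.

For the second bound, let $0\le k\le r$ and $Q\in\mathcal D_k([0,1))$, and define
$$T_Qv=\langle v\rho_{k+r}\rangle_Q\,\rho_k1_Q .$$
This shift has complexity $(r,0)$ and $B_*\le1$. The function $f=1_{[0,1)}\prod_{l=r}^{2r}(1+\rho_l)$ has $\|f\|_1=1$, and $\langle f\rho_{k+r}\rangle_Q=\langle f\rangle_Q=1$ for all these $Q$. Hence $Tf=\sum_{k=0}^r\rho_k$, whose weak $L^1$ norm is $\gtrsim\sqrt{r+1}$. ∎

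## 6. Lipschitz spaces and exponents below one

**Proof of Theorem 4.** (a) Clearly $|f|_\alpha\le\|f\|_{\Lambda_1(\alpha)}\le\|f\|_{\Lambda_q(\alpha)}\le\|f\|_{\Lambda_\infty(\alpha)}$. Suppose $|f|_\alpha\le1$. We claim that every $P\in\mathcal D$ satisfies
$$|d_P|\lesssim\min\{\mu(P)^\alpha,\ \mu(\widehat P)^\alpha-\mu(P)^\alpha\}. \tag{6.1}$$
For light $P$ this follows from $\mu(\widehat P)\ge2\mu(P)$. For heavy $P$, put $t=\mu(\widehat P)/\mu(P)\in[1,2^n]$. Use the mean-zero condition and sum over the light siblings $R$ of $P$:
$$|d_P|\le\mu(P)^{-1}\sum_R\mu(R)^{1+\alpha}\le\mu(P)^\alpha(t-1).$$
On $[1,2^n]$ we have $t-1\lesssim\min(1,t^\alpha-1)$, which proves (6.1).

For almost every $x\in I$, martingale convergence gives $f(x)-\langle f\rangle_{\widehat I}=\sum_{x\in P\subseteq I}d_P$. Use the first bound in (6.1) for $P=I$. Use the second for the other terms, where it telescopes. The sum is $\lesssim\mu(I)^\alpha$, as required.

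(b) The same estimate shows that a formal series with $|f|_\alpha<\infty$ converges absolutely and boundedly below each cube. It is therefore the series of a locally bounded function, unique up to functions of seminorm zero. So $\Phi$ identifies $\Lambda_q(\alpha)$ with the space of all sequences on $\mathcal L$ for which $\sup_R|c_R|\mu(R)^{-\alpha-1/2}$ is finite. The norm of a matrix on this weighted $\ell^\infty$ space is the stated supremum of row sums.

(c) Here $1/\gamma=\alpha+1/2$. Along a decreasing chain of light cubes, the measure at least halves at each step. Therefore
$$\sum_{R\in\mathcal L,\ R\subseteq I}\mu(R)^{2/\gamma}=\int_I\sum_{R\in\mathcal L,\ R\subseteq I}\mu(R)^{2\alpha}1_R\,d\mu\lesssim\mu(I)^{2/\gamma}.$$
Let $\eta$ be supported on $\mathcal L$. Sum over maximal cubes, and use $2/\gamma>1$ and Chebyshev's inequality:
$$\sum_{\eta_R>t}\mu(R)^{2/\gamma}\lesssim\mu\{M\eta>t\}^{2/\gamma}\le(\|\eta\|_Y/t)^{2-\gamma}\,\mu\{M\eta>t\}.$$
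Integrating against $2t\,dt$ gives $\sum_R\eta_R^2\mu(R)^{2/\gamma}\lesssim\|\eta\|_Y^2$.

For a finite sum $f$, factor $\Psi f=\eta z$ by Lemma 6(a). By the Cauchy–Schwarz inequality,
$$|\langle f,g\rangle|=\Big|\sum_R(\Psi f)_R(\Phi g)_R\Big|\le|g|_\alpha\sum_R\eta_R|z_R|\,\mu(R)^{1/\gamma}\lesssim|g|_\alpha\|f\|_{\mathcal H^p}.$$

Conversely, let $\ell$ be a bounded functional on $\mathcal H^p$. Since $\|\tilde e_R\|_{\mathcal H^p}=\mu(R)^{1/\gamma}$, the series $g=\sum_R\ell(\tilde e_R)e_R$ satisfies $|g|_\alpha\le\|\ell\|$. It represents $\ell$ on finite sums, which are dense. ∎

If $\mu$ is balanced and $T$ is $L^2$-bounded, the entries $a_{SR}$ are bounded, and $\mu(R)\le\kappa_{r,s}\mu(S)$ whenever $a_{SR}\neq0$. So the quantity in (b) is finite. This gives the Lipschitz theorem of [CW] for all $1\le q\le\infty$.

**Proof of Proposition 5.** The shift $h_I\mapsto h_{\widehat I}$ is $L^2$-bounded. Suppose it is bounded on $H^p$, and let $R$ be the light child of $I$. Hölder's inequality gives $\|h_R\|_{H^p}\le\mu(R)^{1/p-1/2}$. On $R^\circ$ we have $|h_I|\ge\mu(R)^{1/2}/\mu(I)$, and $\mu(R^\circ)\ge\mu(I)/2$. Hence
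$$\mu(R)^{1/2}\mu(I)^{1/p-1}\le C\mu(R)^{1/p-1/2}.$$
Since $p<1$, this says $\mu(I)\le C'\mu(R)$, which is dyadic doubling.

Conversely, let $\mu$ be dyadically doubling. The matrices passing between $Jf$ and $\Psi f$ have bounded entries and link only cubes with the same parent. For them and their transposes, $F_I\lesssim1_{\widehat I}$. Proposition 8 therefore gives $H^p=\mathcal H^p$. Doubling also makes every $\kappa_{r,s}$ finite, so Theorem 3 applies. ∎

## 7. Theorem 1 does not reduce to a test on single blocks

Fix $2<p\le\infty$ and put $\epsilon_j=2^{-j-1}$. Let $\mu$ be the probability measure on $[0,1)$ with independent binary digits such that $\mu\{x_{2j}=0\}=1/2$ and $\mu\{x_{2j+1}=0\}=\epsilon_j$. Take the left children to be light.

For $j\ge1$ and each light $S\in\mathcal D_{2j}$, let $R$ be the left child of $S$, so that $\mu(R)=\epsilon_j\mu(S)$. Given numbers $\theta_j\ge0$, set $Te_R=\theta_j\epsilon_j^{-1/\gamma}e_S$, and let $T$ vanish on the other basis vectors. This shift has complexity $(1,0)$. Since $\|e_R\|_q\approx\mu(R)^{1/q-1/2}$ for $q\ge1$,
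$$B_p\approx\sup_j\theta_j,\qquad B_2\approx\sup_j\theta_j\epsilon_j^{-1/\gamma}.$$

Replacing the supremum in $F_I^\gamma$ by a sum gives $[a(T)]_\gamma^\gamma\le\sum_j\theta_j^\gamma$. For the reverse bound take $I=[0,1)$. The sets $\{x_{2j}=x_{2j+1}=0\}$, $j\ge1$, are independent, and their measures $\epsilon_j/2$ sum to $1/4$. So at least three quarters of each lies outside the others, and $[a(T)]_\gamma^\gamma\ge\frac38\sum_j\theta_j^\gamma$. Theorem 1 gives
$$\|T\|_{\mathcal H^p}\approx\|\theta\|_{\ell^\gamma}.$$

With $\theta_j=1$, the blocks are uniformly bounded on $L^p$ but $T$ is unbounded on $\mathcal H^p$. With $p=\infty$ and $\theta_j=1/j$, the shift $T$ is bounded on BMO and $T^*$ is bounded on $H^1$, although neither is bounded on $L^2$.
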